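\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gh}{\mathfrak{h}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The nucleon in the chiral quark soliton model]{Existence of the nucleon in the Pauli-Villars-regulated chiral quark soliton model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the chiral quark soliton model, a nucleon consists of valence quarks bound in a pion field whose only energy is that of the polarized Dirac sea. We prove that the Pauli-Villars-regulated sea energy is positive and coercive, for fields of any size and for every regulator mass. The vacuum is therefore globally stable and baryons cannot collapse. We then show that the hedgehog nucleon exists as a nontrivial global minimizer exactly when the regulator mass does not exceed a finite threshold. The same alternative holds for the lightest baryon, with no symmetry imposed on the field.
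\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a simple picture of the nucleon, $N_c$ quarks of mass $M$ occupy a common bound state in a classical pion field $U:\R^3\to SU(2)$. In the chiral representation, their Hamiltonian is the Dirac operator
\begin{equation}\label{eq:H}
H_M(U)=\begin{pmatrix} D & MU\\ MU^* & -D\end{pmatrix},\qquad D=\sigma\cdot p,\quad p=-i\nabla,
\end{equation}
where the Pauli matrices $\sigma$ act on the spin and $U$ acts on the isospin. Deforming the vacuum $U\equiv1$ pulls a level into the gap $(-M,M)$. A nucleon forms when this gain exceeds the cost of the deformation.

In the \emph{chiral quark soliton model} \cite{KR84,DPP}, this cost is not postulated. It is the energy of the infinitely many quarks which fill the negative spectrum of \eqref{eq:H}. That energy diverges logarithmically, and a standard remedy is to subtract the sea of a Pauli-Villars particle \cite{PV} of mass $M_{\rm PV}>M$. The nucleon mass is then the minimum over $U$ of $N_c(E_{\rm val}+E_{\rm sea})$, where $E_{\rm val}$ is the energy of the occupied bound state and
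\begin{equation}\label{eq:formal}
E_{\rm sea}=-\frac12\tr\big(|H_M(U)|-|H_M(1)|\big)+\frac{M^2}{2M_{\rm PV}^2}\tr\big(|H_{M_{\rm PV}}(U)|-|H_{M_{\rm PV}}(1)|\big).
\end{equation}
The minimization is usually carried out among \emph{hedgehogs}
\begin{equation}\label{eq:hedgehog}
U(x)=\exp\Big(iP(|x|)\,\tau\cdot\frac{x}{|x|}\Big),
\end{equation}
with $\tau$ the isospin Pauli matrices. The model has been used since the 1980s to compute properties of baryons \cite{ARW,Chr}, and the scheme \eqref{eq:formal} underlies its predictions for parton distributions \cite{DPPPW,WG}.

The evidence that the minimum exists is numerical \cite{Dor,WG,KWW}, and closely related models are known to behave badly. If the cut-off is removed by renormalization, small solitons have less energy than the vacuum \cite{RK87,Soni}. If the constraint $U\in SU(2)$ is relaxed, the computed soliton collapses \cite{SMGG}. If the valence level is also subtracted in \eqref{eq:formal}, no stable soliton is found \cite{WG}. Two difficulties stand in the way of a proof. The regulator enters with the opposite sign, so it is not clear that $E_{\rm sea}$ is bounded below. Moreover, $E_{\rm sea}$ controls only the logarithm of a derivative of $U$, so that the winding number gives no protection.

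In this paper we prove that $E_{\rm sea}$ is positive and coercive for all fields and all $M_{\rm PV}>M$ (Theorem~\ref{thm:vacuum}). We then prove that the nucleon exists if and only if $M_{\rm PV}/M$ is at most a critical value (Theorem~\ref{thm:nucleon}), and we obtain a similar result without the ansatz \eqref{eq:hedgehog} (Theorem~\ref{thm:lightest}). The main new tool is a decomposition of $E_{\rm sea}$ into nonnegative terms, one for each singular value of the commutator of $U$ with the free resolvent.

The mathematical works on this model which we know of, \cite{AHS,Arai}, study the spectrum of \eqref{eq:H} for a prescribed field. Ground states have been constructed for bag models \cite{LeT}, for a mean-field nucleon model \cite{ERN} and for Skyrme's model \cite{Est}, none of which contains the Dirac sea. For electrons, the sea has been treated with a sharp cut-off in \cite{HLS}, and with Pauli-Villars fields in \cite{GHLS}, where the stability and existence results concern small fields. We are not aware of an earlier existence proof for a soliton held together by a Dirac sea in three space dimensions.

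\section{Main results}

\subsection{Elementary properties of chiral Dirac operators}

We choose units such that $M=1$, and we set $\Lambda=M_{\rm PV}>1$ and $H(U)=H_1(U)$. The operators $H_m(U)$ act on $\gh\oplus\gh$, with $\gh=L^2(\R^3,\C^2\otimes\C^2)$, and are self-adjoint on $H^1$. We always write $u=U-1$, and $|u|^2=\tr u^*u$. The letters $c,C$ denote positive universal constants, unless a subscript indicates otherwise.

Let $X$ be the Hilbert space of matrix-valued $u\in L^2+L^6$ with $\hat u\in L^1_{\rm loc}$ and
\[
\|u\|_X^2:=\int_{\R^3}\log(1+|k|^2)\,|\hat u(k)|^2\,dk<\infty .
\]
It embeds compactly in $L^2_{\rm loc}$. Our configuration space is
\[
\cX:=\{U:\R^3\to SU(2)\ :\ U-1\in X\},
\]
and $\cX_h$ is the closed subset of fields \eqref{eq:hedgehog} with $P$ measurable. A smooth frequency cut-off at $|k|\sim1$ splits $u=u_<+u_>$, with
\begin{equation}\label{eq:split}
\|\nabla u_<\|_2+\|u_>\|_2\le C\|u\|_X,\qquad \|u_<\|_\infty+\|u_>\|_\infty\le C\|u\|_\infty.
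\end{equation}
Hence bounded sets of $\cX$ are bounded in $L^6\cap L^\infty$, and convergence in $\cX$ implies convergence in $L^7$. We recall the Kato-Seiler-Simon inequality in Schatten spaces \cite[Thm.~4.1]{Simon},
\begin{equation}\label{eq:KSS}
\|f(x)g(p)\|_{\gS_r}\le(2\pi)^{-3/r}\|f\|_r\|g\|_r,\qquad r\ge2.
\end{equation}

\begin{lemma}[Counting levels]\label{lem:index}
For $v\in L^7\cap L^\infty$, let $W(v)=\left(\begin{smallmatrix}0&v\\ v^*&0\end{smallmatrix}\right)$ and $H=H(1)+W(v)$. The essential spectrum of $H$ is $\R\setminus(-1,1)$. For $|\nu|<1$, the projections $\Pi_\nu=\mathbf 1_{(-\infty,\nu)}(H)$ and $\Pi=\mathbf 1_{(-\infty,0)}(H(1))$ have a compact difference, and the integer
\[
N_\nu:=\dim(\ran\Pi_\nu\cap\ker\Pi)-\dim(\ker\Pi_\nu\cap\ran\Pi)
\]
has the following properties.

\noindent$(i)$ For $\nu<\nu'$, $N_{\nu'}-N_\nu$ is the number of eigenvalues in $[\nu,\nu')$.

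\noindent$(ii)$ Along a segment of potentials $v$, $N_\nu$ changes by the net number of eigenvalues which cross $\nu$ downwards.

\noindent$(iii)$ Given $\nu_0<1$, if $\|v\|_7$ is small enough, then $H$ has no spectrum in $[-\nu_0,\nu_0]$ and $N_\nu=0$ on this interval.
\end{lemma}

\begin{proof}
By \eqref{eq:KSS}, $\|W(v)(H(1)-z)^{-1}\|_{\gS_7}\le C_z\|v\|_7$, which gives the essential spectrum. If $\nu$ is not an eigenvalue, $\Pi_\nu-\Pi$ is a norm-convergent integral of compact resolvent differences along $\nu+i\R$. Otherwise we lower $\nu$ slightly, which leaves $\Pi_\nu$ unchanged. Statements $(i)$ and $(ii)$ are the additivity and homotopy invariance of the index of a pair of projections \cite{ASS,Phi}. For $(iii)$, use the above bound and the segment from $0$ to $v$.
\end{proof}

We write $N_\nu(U)$ when $v=U-1$. This is the baryon number of the state in which all levels below $\nu$ are filled, for each color.

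\subsection{The energy of the Dirac sea}

\subsubsection{Derivation}
Formally,
\[
H_m(U)^2=p^2+m^2+m\begin{pmatrix}0&[D,U]\\ [D,U]^*&0\end{pmatrix}.
\]
As in \cite{DPP}, the traces in \eqref{eq:formal} can be written as integrals of $\log\det(H_m(U)^2+\omega^2)$ over a frequency $\omega$. Dividing by the free determinant leads to the operators
\begin{equation}\label{eq:T}
G_y:=(p^2+y)^{-1/2},\qquad T_y(u):=DG_y\,u\,G_y-G_y\,u\,DG_y,\qquad y>0.
\end{equation}
For regular fields $T_y=G_y[D,U]G_y$. By \eqref{eq:KSS}, $T_y$ is compact and
\begin{equation}\label{eq:T7}
\|T_y(u)\|\le C_y\|u\|_7 .
\end{equation}
Let $t_1(y)\ge t_2(y)\ge\dots\ge0$ be the eigenvalues of $T_y^*T_y$, and let
\[
\psi(s,t):=-\frac{\log(1-st)}s=\sum_{r\ge1}\frac{s^{r-1}t^r}{r}.
\]
We shall see that $t_n(y)\le1/y$. We define the sea energy by
\begin{equation}\label{eq:def}
\boxed{E_\Lambda(U):=\frac1{2\pi}\int_0^\infty\sum_{n\ge1}\Big[\psi\big(1,t_n(1+\omega^2)\big)-\psi\big(\Lambda^2,t_n(\Lambda^2+\omega^2)\big)\Big]d\omega .}
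\end{equation}
Its part of order $r=1$ will turn out to be the quadratic form
\begin{equation}\label{eq:Q}
Q_\Lambda(u):=\frac1{2\pi}\int_1^{\Lambda^2}\!\!\int_0^\infty q(s+\omega^2)\,d\omega\,ds,\qquad
q(y):=\frac1{2\pi}\int_{\R^3}\frac{|k|^2|\hat u(k)|^2}{\sqrt y\,(|k|^2+4y)}\,dk .
\end{equation}
The $\omega$-integral of the weight in $q(s+\omega^2)$ depends only on $|k|^2/s$, and is comparable to $\log(1+|k|^2/s)$. Therefore
\begin{equation}\label{eq:QX}
c\log\Lambda\,\|u\|_X^2\le Q_\Lambda(u)\le C(\Lambda^2-1)\|u\|_X^2 .
\end{equation}
For slowly varying fields, $N_cQ_\Lambda$ reduces to $(f_\pi^2/4)\int|\nabla U|^2$ with $f_\pi^2=N_c\log(\Lambda^2)/(4\pi^2)$. This is the relation used in practice to fix $\Lambda$.

\subsubsection{Rigorous definition}

\begin{theorem}[Definition of the sea energy]\label{thm:def}
$(i)$ For $U\in\cX$ and $\Lambda\ge1$, the expression \eqref{eq:def} converges absolutely, and $|E_\Lambda(U)|\le C_\Lambda\|u\|_X^2$. It is continuous in $\Lambda$ for fixed $U$, and continuous on $\cX$ for fixed $\Lambda$.

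\noindent$(ii)$ If $u$ is Lipschitz with compact support, the sum of the two diagonal blocks of
\[
-\tfrac12\big(|H_1(U)|-|H_1(1)|\big)+\tfrac1{2\Lambda^2}\big(|H_\Lambda(U)|-|H_\Lambda(1)|\big)
\]
extends to a trace-class operator on $\gh$, whose trace is $E_\Lambda(U)$.
\end{theorem}

Thus \eqref{eq:def} agrees with \eqref{eq:formal}. In $(ii)$ we follow \cite{GHLS}, where a Pauli-Villars energy is defined by taking a partial trace first and is computed from an integral of resolvents.

\subsubsection{Stability of the vacuum}

\begin{theorem}[Global stability of the vacuum]\label{thm:vacuum}
For all $U\in\cX$ and $1\le\Lambda<\Lambda'$,
\begin{equation}\label{eq:mono}
E_{\Lambda'}(U)-E_\Lambda(U)\ge\frac1{91}\Big(1-\frac{\Lambda^2}{\Lambda'^2}\Big)\big(Q_{\Lambda'}(u)-Q_\Lambda(u)\big).
\end{equation}
In particular $\Lambda\mapsto E_\Lambda(U)$ is strictly increasing when $U\not\equiv1$, and
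\begin{equation}\label{eq:coercive}
\boxed{E_\Lambda(U)\ge c_\Lambda\|U-1\|_X^2,\qquad c_\Lambda:=c\,(1-\Lambda^{-2})\log\Lambda .}
\end{equation}
\end{theorem}

No smallness is assumed here. The terms of order $r\ge2$ in \eqref{eq:def} have no sign and can be as large as the quadratic one. The proof works without change for unitary fields with any number of flavors.

\subsection{Baryons}

\subsubsection{The valence energy}
To obtain a prescribed baryon number $B\in\Z$ from the sea, one fills the lowest empty levels or empties the highest occupied ones. This costs
\begin{equation}\label{eq:V}
V_B(U):=\int_0^1\big(B-N_\nu(U)\big)_+\,d\nu+\int_{-1}^0\big(N_\nu(U)-B\big)_+\,d\nu .
\end{equation}
If $N_0(U)=0$ and $\varepsilon$ is the lowest nonnegative eigenvalue, then $V_1=\varepsilon$. Once this level has joined the sea, $N_0(U)=1$ and $V_1=0$. This is the usual prescription \cite{Chr}. The total energy, in units of $N_cM$, is
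\[
\cE_{B,\Lambda}(U):=V_B(U)+E_\Lambda(U).
\]
The value $\cE_{B,\Lambda}(1)=|B|$ corresponds to free quarks at rest.

\begin{prop}[Bound on the baryon number]\label{prop:N}
For $U\in\cX$ and $|\nu|<1$,
\begin{equation}\label{eq:N}
|N_\nu(U)|\le C\|u\|_X^2\,(1-\nu^2)^{-1/2}.
\end{equation}
The functional $V_B$ is continuous on $\cX$, and for $B\ne0$,
\begin{equation}\label{eq:Vlow}
V_B(U)\ge|B|-C\|u\|_X^2,\qquad V_B(U)\ge1-C\|u\|_X^4 .
\end{equation}
\end{prop}

\begin{cor}[No collapse]\label{cor:collapse}
For all $U\in\cX$, $B\in\Z$ and $\Lambda>1$, we have $\cE_{B,\Lambda}(U)\ge\min(1,c_\Lambda/C)\,|B|$.
\end{cor}

\begin{proof}
With $\kappa=\min(1,c_\Lambda/C)$, \eqref{eq:coercive} and \eqref{eq:Vlow} give $\cE_{B,\Lambda}\ge\kappa(V_B+C\|u\|_X^2)\ge\kappa|B|$.
\end{proof}

\subsubsection{Existence of the nucleon}
We consider the two problems
\[
I_h(\Lambda):=\inf_{U\in\cX_h}\cE_{1,\Lambda}(U),\qquad I_*(\Lambda):=\inf_{U\in\cX,\ B\ne0}\cE_{B,\Lambda}(U).
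\]
The first defines the nucleon mass, and the second the mass of the lightest baryon. They need two more ingredients.

\begin{prop}[Compactness]\label{prop:compact}
Let $\cC$ be either $\cX_h\times\{1\}$ or $\cX\times(\Z\setminus\{0\})$. Let $(U_\ell,B_\ell)\in\cC$, with $u_\ell$ bounded in $X$ and $\limsup V_{B_\ell}(U_\ell)<1$. There are a subsequence and $(U,B)\in\cC$ such that
\[
V_B(U)\le\liminf V_{B_\ell}(U_\ell),\qquad E_\Lambda(U)\le\liminf E_\Lambda(U_\ell)\quad\text{for all }\Lambda>1.
\]
In the hedgehog case, if $E_\Lambda(U_\ell)\to E_\Lambda(U)$ for some $\Lambda>1$, then $u_\ell\to u$ in $X$.
\end{prop}

\begin{prop}[Regular profiles]\label{prop:dense}
For each $d\in\Z$, the hedgehogs with $P$ Lipschitz, compactly supported in $[0,\infty)$ and satisfying $P(0)=d\pi$ are dense in $\cX_h$.
\end{prop}

Since $\cE_{1,\Lambda}$ is continuous, $I_h$ is also the infimum over regular profiles of winding number one. That is how the problem is posed in the physics literature.

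\begin{theorem}[Existence of the nucleon]\label{thm:nucleon}
There is $\Lambda_h\in(1,\infty)$ with the following properties.

\noindent$(i)$ If $1<\Lambda<\Lambda_h$, then $0<I_h(\Lambda)<1$ and the infimum is attained. Every minimizing sequence has a subsequence converging in $\cX$ to a minimizer.

\noindent$(ii)$ If $\Lambda=\Lambda_h$, then $I_h(\Lambda)=1$ and there is a minimizer $U\not\equiv1$.

\noindent$(iii)$ If $\Lambda>\Lambda_h$, then $\cE_{1,\Lambda}(U)>1=I_h(\Lambda)$ for every hedgehog $U\not\equiv1$.
\end{theorem}

\begin{theorem}[Existence of the lightest baryon]\label{thm:lightest}
There is $\Lambda_*\in[\Lambda_h,\infty)$ such that $I_*(\Lambda)$ is attained at a pair $(U,B)$ with $U\not\equiv1$ if and only if $\Lambda\le\Lambda_*$. We have $0<I_*(\Lambda)<1$ for $1<\Lambda<\Lambda_*$, and $I_*(\Lambda)=1$ for $\Lambda\ge\Lambda_*$.
\end{theorem}

\begin{remark}
We do not compute the thresholds. The numerical mass of $1040$ MeV found in \cite{WG} for $M=420$ MeV and $N_c=3$ suggests that $\Lambda_h^2>1.9$. We prove neither uniqueness nor regularity of the minimizers, and we do not study their Euler-Lagrange equation. We expect that $B=\pm1$ in Theorem~\ref{thm:lightest}, but we have not proved it. The schemes with several subtractions proposed in \cite{KWW} are not covered.
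\end{remark}

\begin{proof}[Proof of Theorems~\ref{thm:nucleon} and~\ref{thm:lightest}]
Let $I$ be either infimum and $\cC$ the corresponding class. Then $0<I\le1$, and $I(\Lambda)=1$ for large $\Lambda$ by Corollary~\ref{cor:collapse}.

\emph{Binding for $\Lambda$ close to $1$.} Take a smooth hedgehog $U_0\not\equiv1$ such that $U_0-1$ has compact support and operator norm at most $1/2$. The matrix potential $\mathbb Y=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$, with $Y=[D,U_0]$, is traceless and not identically zero. Hence $\langle\phi,\mathbb Y\phi\rangle<0$ for some $\phi\in C_c^\infty$. With $U=U_0(\cdot/R)$ and $\phi_R=R^{-3/2}\phi(\cdot/R)$, we have for large $R$
\[
\|H(U)\phi_R\|^2-\|\phi_R\|^2=R^{-2}\|\nabla\phi\|^2+R^{-1}\langle\phi,\mathbb Y\phi\rangle<0 .
\]
So $H(U)$ has an eigenvalue $\varepsilon$ with $1/2\le|\varepsilon|<1$. Conjugation by parity and by ${\rm diag}(1,-1)$ maps $H(U)$ to $-H(U(-\cdot))$, so we may assume $\varepsilon>0$. Since $\|W(u)\|\le1/2$, Lemma~\ref{lem:index} gives $N_0(U)=0$ and $V_1(U)\le\varepsilon$. As $E_\Lambda(U)\to0$ when $\Lambda\to1$, we get $I(\Lambda)<1$ for $\Lambda$ near $1$.

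\emph{The threshold.} The function $I$ is an infimum of continuous nondecreasing functions. Thus $\{I<1\}=(1,\Lambda_c)$ for some finite $\Lambda_c>1$, and $I(\Lambda_c)=1$. If $\Lambda>\Lambda_c$, $B\ne0$ and $(U,B)\in\cC$ with $U\not\equiv1$, then $\cE_{B,\Lambda}(U)>\cE_{B,\Lambda_c}(U)\ge1$ by Theorem~\ref{thm:vacuum}. The inequality $I_*\le I_h$ gives $\Lambda_*\ge\Lambda_h$.

\emph{Existence below the threshold.} For $\Lambda<\Lambda_c$, a minimizing sequence is bounded by \eqref{eq:coercive}, and $\limsup V_{B_\ell}(U_\ell)\le I(\Lambda)<1$. Proposition~\ref{prop:compact} provides a minimizer, which is not the vacuum. Both parts of the energy must then converge along the subsequence. This gives the strong convergence for hedgehogs.

\emph{Existence at the threshold.} Let $\Lambda_\ell\uparrow\Lambda_c$, with minimizers $(U_\ell,B_\ell)$. They are bounded in $X$. By \eqref{eq:coercive} and \eqref{eq:Vlow},
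\[
c_{\Lambda_\ell}\|u_\ell\|_X^2\le E_{\Lambda_\ell}(U_\ell)<1-V_{B_\ell}(U_\ell)\le C\|u_\ell\|_X^4 .
\]
Hence $\|u_\ell\|_X^2\ge c_{\Lambda_\ell}/C$, and $V_{B_\ell}(U_\ell)\le1-c_{\Lambda_\ell}^2/C$. Proposition~\ref{prop:compact} gives $(U,B)\in\cC$ with $V_B(U)<1$, so $U\not\equiv1$. For every $\Lambda<\Lambda_c$, monotonicity yields $\cE_{B,\Lambda}(U)\le\liminf\cE_{B_\ell,\Lambda_\ell}(U_\ell)\le1$. Letting $\Lambda\uparrow\Lambda_c$ shows that $(U,B)$ is a minimizer.
\end{proof}

It remains to prove Theorems~\ref{thm:def} and~\ref{thm:vacuum} and the three propositions. Section~\ref{sec:branch} collects the properties of the functions $t_n$ on which the main estimates depend.

\section{The singular values of the commutator}\label{sec:branch}

Fix $U\in\cX$. The operator $\T_y=\left(\begin{smallmatrix}0&T_y\\T_y^*&0\end{smallmatrix}\right)$ has nonzero eigenvalues $\pm\sqrt{t_n(y)}$. Expanding the square and using $U^*U=1$, we find for $\phi\in\gh\oplus\gh$
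\begin{equation}\label{eq:BS}
\|H_m(U)G_y\phi\|^2-(m^2-y)\|G_y\phi\|^2=\langle\phi,(1+m\T_y)\phi\rangle .
\end{equation}
The map $G_y$ is a bijection onto $H^1$, so \eqref{eq:BS} is a Birman-Schwinger principle. The largest dimension of a subspace of $H^1$ on which $\|H_m\chi\|^2\le(m^2-y)\|\chi\|^2$ is
\begin{equation}\label{eq:count}
\#\{n:\ t_n(y)\ge m^{-2}\},
\end{equation}
and the same holds with strict inequalities on both sides.

\begin{lemma}[Shape of a branch]\label{lem:branch}
Each function $t=t_n$ either vanishes identically or is positive. In the second case:

\noindent$(i)$ $t(y)\le1/y$, and $(y/y')^2t(y)\le t(y')\le t(y)$ for $y<y'$;

\noindent$(ii)$ there is a nondecreasing function $a(y)\ge\sqrt y$ such that
\begin{equation}\label{eq:a}
t(y)=\frac{4a(y)^2}{(a(y)^2+y)^2};
\end{equation}

\noindent$(iii)$ $y\,t(y)^2\le8\big(t(y)-t(2y)\big)$.
\end{lemma}

\begin{proof}
For $y<y'$ we have $T_{y'}=KT_yK$, where $K=G_{y'}G_y^{-1}$ satisfies $\sqrt{y/y'}\le K\le1$. This proves the dichotomy and the two-sided bound in $(i)$.

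Let $e_n(m)$ be the infimum, over $n$-dimensional subspaces of $H^1$, of the maximum of $\|H_m(U)\chi\|/\|\chi\|$. Since $U$ is unitary, $\|H_m-H_{m'}\|=|m-m'|$. Therefore
\begin{equation}\label{eq:Lip}
|e_n(m)-e_n(m')|\le|m-m'| .
\end{equation}
Put $m(y)=t(y)^{-1/2}$, a nondecreasing function, and $e(y)=e_n(m(y))$. For $m=m(y)$, the count \eqref{eq:count} is at least $n$, and its strict version is at most $n-1$. Hence
\[
e(y)^2=m(y)^2-y .
\]
In particular $t(y)\le1/y$. By \eqref{eq:Lip}, the function $a=m+e$ is nondecreasing. We have $a\ge m\ge\sqrt y$ and $m-e=y/a$, so that $m=(a^2+y)/(2a)$. This is $(ii)$.

Finally, write $m',e'$ for the values at $y'>y$. Using \eqref{eq:Lip} and $e\le m$, $e'\le m'$, we get
\[
y'-y=m'^2-m^2-(e'^2-e^2)\le2(m'^2-m^2).
\]
For $y'=2y$ this reads $t(y)-t(2y)\ge y\,t(y)t(2y)/2$. Since $t(2y)\ge t(y)/4$, statement $(iii)$ follows.
\end{proof}

\begin{lemma}[Sum rule]\label{lem:sum}
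For $0<y<y'$,
\begin{equation}\label{eq:sum}
\sum_n\big(t_n(y)-t_n(y')\big)=\int_y^{y'}q(z)\,dz .
\end{equation}
\end{lemma}

\begin{proof}
The family $\T_y$ is real-analytic, with $\partial_y\T_y=-\frac12(G_y^2\T_y+\T_yG_y^2)$. The $t_n$ are locally Lipschitz by Lemma~\ref{lem:branch}. By analytic perturbation theory \cite[Ch.~VII]{Kato}, outside a countable set of $y$ they are all differentiable, with
\begin{equation}\label{eq:FH}
-t_n'(y)=t_n(y)\big(\|G_y\alpha_n\|^2+\|G_y\beta_n\|^2\big)
\end{equation}
for suitable orthonormal systems $\alpha_n,\beta_n$ of left and right singular vectors of $T_y$. Summing gives $-\sum t_n'=\|G_yT_y\|_{\gS_2}^2+\|T_yG_y\|_{\gS_2}^2$. In Fourier space, $T_y$ has the kernel
\[
(2\pi)^{-3/2}G_y(p)G_y(p')\,\sigma\cdot(p-p')\otimes\hat u(p-p'),
\]
and
\begin{equation}\label{eq:bubble}
\int_{\R^3}\frac{dp}{(p^2+y)((p-k)^2+y)}=\frac{2\pi^2}{|k|}\arctan\frac{|k|}{2\sqrt y}.
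\end{equation}
Differentiating \eqref{eq:bubble} in $y$ shows that $-\sum t_n'=q$. We conclude by integration.
\end{proof}

The same computation gives, for any $v$,
\begin{equation}\label{eq:HS}
\|T_y(v)\|_{\gS_2}^2\le\frac{\|\nabla v\|_2^2}{4\pi\sqrt y}.
\end{equation}

\section{Proof of Theorem~\ref{thm:def}}

\subsection{Convergence and continuity}
Write $\psi(s,t)=t+\rho(s,t)$, so that $0\le\rho(s,t)\le st^2(1-\log(1-st))$. By Lemma~\ref{lem:sum}, the linear terms in \eqref{eq:def} are nonnegative and add up to $Q_\Lambda(u)$. For $1\le s\le\Lambda^2$ and $y=1+\omega^2$, Lemma~\ref{lem:branch} gives
\begin{equation}\label{eq:major}
\rho\big(s,t_n(s+\omega^2)\big)\le h(\omega)\,\frac{t_n(y)-t_n(2y)}y,\qquad h(\omega):=8\Lambda^2\Big(1+\log\Big(1+\frac{\Lambda^2}{\omega^2}\Big)\Big).
\end{equation}
By \eqref{eq:sum}, the sum of the right side over $n$ is a quadratic form in $u$. It is at most $h(\omega)q(1+\omega^2)$, because $q$ is decreasing. Both $q(1)$ and $\int_0^\infty q(1+\omega^2)\,d\omega$ are at most $C\|u\|_X^2$. This proves absolute convergence and the bound on $E_\Lambda$. Continuity in $\Lambda$ follows by dominated convergence.

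If $U_\ell\to U$ in $\cX$, each $t_n(y)$ converges, by \eqref{eq:T7}. The majorants in \eqref{eq:major} therefore converge pointwise in $(n,\omega)$. Their total integrals converge too, being values of a bounded quadratic form on $X$. The generalized dominated convergence theorem gives $E_\Lambda(U_\ell)\to E_\Lambda(U)$.

\subsection{Identification with the trace}
Let $u$ be Lipschitz with compact support. Then $Y=[D,U]\in L^2\cap L^\infty$, the domain of $H_m(U)^2$ is $H^2$, and $q(y)=O(y^{-3/2})$. On $H^2$ we have
\[
|H_m(U)|-|H_m(1)|=-\frac2\pi\int_0^\infty\omega^2\Big(\frac1{H_m(U)^2+\omega^2}-\frac1{H_m(1)^2+\omega^2}\Big)d\omega .
\]
Set $s=m^2$ and $y=s+\omega^2$, and drop the index $y$. By \eqref{eq:BS}, the first resolvent is $G(1+m\T)^{-1}G$. The diagonal blocks of the difference of resolvents thus add up to $sS(s,\omega)$, where
\[
S(s,\omega):=G\Big(\frac{TT^*}{1-sTT^*}+\frac{T^*T}{1-sT^*T}\Big)G .
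\]
The operator in $(ii)$ is therefore $\pi^{-1}\int_0^\infty\omega^2\big(S(1,\omega)-S(\Lambda^2,\omega)\big)d\omega$.

This integral converges in $\gS_1$. Indeed, $t_n\le1/y$ gives $\omega^2\tr S\le yq(y)$, which handles small $\omega$. For large $\omega$, the part of $S$ of order greater than two in $T$ is nonnegative, with trace at most $s\omega^{-2}q(y)=O(\omega^{-5})$. The quadratic part is $G^2YG^2Y^*G^2+G^2Y^*G^2YG^2$. Its derivative in $s$ is $O(\omega^{-5})$ in $\gS_1$, by \eqref{eq:KSS} with $r=2$.

Let $L(s,\omega)=\sum_n\psi(s,t_n(s+\omega^2))$, which is finite by \eqref{eq:HS}. By \eqref{eq:FH},
\[
\tr S(s,\omega)=\sum_n\frac{-t_n'}{1-st_n}=-\frac1{2\omega}\,\partial_\omega L(s,\omega)\quad\text{for a.e. }\omega .
\]
The difference $L(1,\omega)-L(\Lambda^2,\omega)$ is $O(|\log\omega|)$ at zero and $O(\omega^{-3})$ at infinity. An integration by parts now gives \eqref{eq:def}.\qed

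\section{Proof of Theorem~\ref{thm:vacuum}}

For a function $0\le t(y)\le1/y$, set
\[
f[t](s):=\frac1{2\pi}\int_0^\infty\psi\big(s,t(s+\omega^2)\big)\,d\omega,\qquad g[t](s):=\frac1{2\pi}\int_0^\infty t(s+\omega^2)\,d\omega .
\]
Both are finite, since $\psi(s,t(s+\omega^2))\le s^{-1}\log(1+s/\omega^2)$. We have
\begin{equation}\label{eq:branches}
E_\Lambda(U)=\sum_n\big(f[t_n](1)-f[t_n](\Lambda^2)\big),\qquad Q_\Lambda(u)=\sum_n\big(g[t_n](1)-g[t_n](\Lambda^2)\big).
\end{equation}
We prove \eqref{eq:mono} for each $n$ separately, by comparing $t_n$ with a dilation of the function
\[
\theta(y):=\begin{cases}4(1+y)^{-2},&y\le1,\\ 1/y,&y\ge1.\end{cases}
\]

\subsection{The extremal branch}

\begin{lemma}[Energy of the extremal branch]\label{lem:theta}
For $0<s<1$,
\[
-f[\theta]'(s)\ge\frac{1-s}{32\sqrt2},\qquad 0\le-g[\theta]'(s)\le1 .
\]
\end{lemma}

\begin{proof}
The second bound follows from $0\le-\theta'(y)\le8(1+y)^{-2}$ and from $\int_0^\infty(1+\omega^2)^{-2}d\omega=\pi/4$.

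For the first, let $\theta_0(y)=4(1+y)^{-2}$ for all $y>0$, and $m=\sqrt s$. Then
\begin{equation}\label{eq:factor}
1-s\,\theta_0(s+\omega^2)=\frac{\big(\omega^2+(1+m)^2\big)\big(\omega^2+(1-m)^2\big)}{(\omega^2+1+s)^2}.
\end{equation}
From $\int_0^\infty\log\frac{\omega^2+\alpha^2}{\omega^2+\beta^2}\,d\omega=\pi(\alpha-\beta)$, for $\alpha,\beta\ge0$, we obtain
\[
f[\theta_0](s)=\frac{\sqrt{1+s}-1}s=\int_0^1\frac{dx}{2\sqrt{1+xs}} .
\]
The second derivative of this function is at least $1/(32\sqrt2)$ on $(0,1)$. Next, since $\theta_0(y)\le1/y$, the difference
\[
f[\theta](s)-f[\theta_0](s)=\frac1{4\pi}\sum_{r\ge1}\frac{s^{r-1}}r\int_1^\infty\frac{y^{-r}-\theta_0(y)^r}{\sqrt{y-s}}\,dy
\]
is a power series in $s$ with nonnegative coefficients. Thus $f[\theta]''\ge1/(32\sqrt2)$, and it suffices to show that $f[\theta]'(s)\to0$ as $s\uparrow1$.

Put $\delta=1-m$. We compare $\theta$ with $1/y$, for which $sf=m/2$. By \eqref{eq:factor},
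\[
s\,f[\theta](s)=\frac m2-\frac1{2\pi}\int_0^{\sqrt{1-s}}\Big[\log\Big(1+\frac{\delta^2}{\omega^2}\Big)+\log\frac{(\omega^2+(1+m)^2)(\omega^2+s)}{(\omega^2+1+s)^2}\Big]d\omega .
\]
The first logarithm has integral $\pi\delta+O(\delta^{3/2})$. The second is $O(\delta)$ on an interval of length $O(\delta^{1/2})$. Hence
\[
s\,f[\theta](s)=\tfrac12(1-2\delta)+O(\delta^{3/2})=\tfrac s2+O(\delta^{3/2}).
\]
So $f[\theta](s)=\frac12+O((1-s)^{3/2})$, and convexity forces $f[\theta]'(1^-)=0$.
\end{proof}

\subsection{Comparison with an arbitrary branch}

\begin{lemma}[Monotonicity along a branch]\label{lem:mono}
Let $t=t_n$, let $0<s_0<s_1$, and put $\kappa=(1-s_0/s_1)/91$. Then
\begin{equation}\label{eq:one}
f[t](s_0)-f[t](s_1)\ge\kappa\big(g[t](s_0)-g[t](s_1)\big)\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $t>0$. Let $b=a(s_1)\ge\sqrt{s_1}$, with $a$ as in Lemma~\ref{lem:branch}, and let $\bar t(y)=b^{-2}\theta(y/b^2)$. The function $\alpha\mapsto4\alpha^2/(\alpha^2+y)^2$ is decreasing on $[\sqrt y,\infty)$. Since $a$ is nondecreasing and $t\le1/y$, formula \eqref{eq:a} shows that
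\begin{equation}\label{eq:cross}
t\ge\bar t\ \text{ on }(0,s_1],\qquad t\le\bar t\ \text{ on }[s_1,\infty).
\end{equation}
Expanding $\psi$, we write $f[t](s_0)-f[t](s_1)=\sum_{r\ge1}\Delta_r[t]$, where
\[
4\pi r\,\Delta_r[t]=\int_{s_0}^{s_1}\frac{s_0^{r-1}\,t(y)^r}{\sqrt{y-s_0}}\,dy-\int_{s_1}^\infty\Big(\frac{s_1^{r-1}}{\sqrt{y-s_1}}-\frac{s_0^{r-1}}{\sqrt{y-s_0}}\Big)t(y)^r\,dy .
\]
In particular $\Delta_1[t]=g[t](s_0)-g[t](s_1)$. The bracket is positive, so \eqref{eq:cross} gives $\Delta_r[t]\ge\Delta_r[\bar t]$ for every $r$.

By scaling, $f[\bar t](s)=b^{-1}f[\theta](s/b^2)$, and likewise for $g$. Lemma~\ref{lem:theta} and $b^2\ge s_1$ yield
\[
\sum_r\Delta_r[\bar t]\ge\frac{b^{-3}}{32\sqrt2}\int_{s_0}^{s_1}\Big(1-\frac s{s_1}\Big)ds\ge\kappa\,b^{-3}(s_1-s_0)\ge\kappa\Delta_1[\bar t],
\]
because $64\sqrt2<91$. Consequently
\[
\sum_r\Delta_r[t]\ge\Delta_1[t]-\Delta_1[\bar t]+\sum_r\Delta_r[\bar t]\ge\Delta_1[t]-(1-\kappa)\Delta_1[\bar t]\ge\kappa\Delta_1[t].
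\]
Finally $\Delta_1[t]\ge0$, since $t$ is nonincreasing.
\end{proof}

Summing \eqref{eq:one} over $n$, with $s_0=\Lambda^2$ and $s_1=\Lambda'^2$, gives \eqref{eq:mono}. Since $E_1=Q_1=0$, the bound \eqref{eq:coercive} follows from \eqref{eq:QX}.\qed

\section{Proof of Proposition~\ref{prop:N}}

Let $0<y\le m^2\le1$. By \eqref{eq:KSS} and \eqref{eq:split},
\[
\|T_y(u_>)\|_{\gS_4}^4\le Cy^{-1/2}\|u_>\|_4^4\le Cy^{-1/2}\|u\|_X^2 .
\]
We combine this with \eqref{eq:HS} for $u_<$, with \eqref{eq:count}, and with Ky Fan's inequality for the singular values of a sum. The number of eigenvalues of $H_m(U)$ of modulus at most $\sqrt{m^2-y}$ is then bounded by
\begin{equation}\label{eq:levels}
4m^2\|T_y(u_<)\|_{\gS_2}^2+16m^4\|T_y(u_>)\|_{\gS_4}^4\le Cm^2y^{-1/2}\|u\|_X^2 .
\end{equation}
For $m=1$, this gives $|N_\nu(U)-N_0(U)|\le C\|u\|_X^2(1-\nu^2)^{-1/2}$.

To bound $N_0(U)$, let $n(m)$ be the index of the negative spectral projection of $H_m(U)$ relative to that of $H_m(1)$. By scaling, $n(m)=N_0(U(\cdot/m))$. This vanishes for small $m$ by Lemma~\ref{lem:index}, since $\|u(\cdot/m)\|_7=m^{3/7}\|u\|_7$. The free projection is norm-continuous in $m>0$, so $n$ changes only when eigenvalues of $H_m(U)$ cross zero. These eigenvalues move with speed at most one. An analytic eigenvalue branch which meets zero between the masses $4m/5$ and $m$ therefore stays in $[-m/5,m/5]$ on that whole interval. By \eqref{eq:levels},
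\[
|n(m)-n(4m/5)|\le Cm\|u\|_X^2 .
\]
Summing over $m=(4/5)^i$, $i\ge0$, gives $|N_0(U)|\le C\|u\|_X^2$ and hence \eqref{eq:N}.

The first bound in \eqref{eq:Vlow} follows by integrating \eqref{eq:N}. For the second, we may assume $C\|u\|_X^2<1$. The integer $N_\nu$ then vanishes when $\nu^2<1-C^2\|u\|_X^4$, so $V_B\ge(1-C^2\|u\|_X^4)^{1/2}\ge1-C^2\|u\|_X^4$.

Finally, let $U_\ell\to U$ in $\cX$, and let $\nu$ not be an eigenvalue of $H(U)$. Then $W(u_\ell-u)(H(U)-\nu)^{-1}\to0$ in norm, so $N_\nu(U_\ell)=N_\nu(U)$ for large $\ell$. Dominated convergence and \eqref{eq:N} give the continuity of $V_B$.\qed

\section{Proof of Proposition~\ref{prop:compact}}

We use the concentration-compactness method \cite{Lions}, in the form of a decomposition into profiles. Throughout this section, $(U_\ell)$ is bounded in $\cX$.

\subsection{Decomposition of the fields}

\begin{lemma}[Profiles]\label{lem:profiles}
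After extraction, there is an at most countable family of fields $U^j\in\cX\setminus\{1\}$ and of points $x_\ell^j\in\Z^3$ such that $|x_\ell^i-x_\ell^j|\to\infty$ for $i\ne j$, $U_\ell(\cdot+x_\ell^j)\to U^j$ a.e., $\sum_j\|u^j\|_7^7<\infty$, and
\begin{equation}\label{eq:profiles}
\lim_{J\to\infty}\limsup_{\ell\to\infty}\Big\|u_\ell-\sum_{j\le J}u^j(\cdot-x_\ell^j)\Big\|_7=0 .
\end{equation}
\end{lemma}

\begin{proof}
Split $u_\ell=u'+u''$ by a smooth frequency cut-off at scale $K>2$. Both parts are bounded, $\|u''\|_2^2\le C\|u_\ell\|_X^2/\log K$, $|\nabla u'|\le CK$, and $\|u'\|_6\le C\|u_\ell\|_6$. The last two bounds show that $\{|u'|>\eta\}$ is covered by a bounded number of balls of radius $2$ centered in $\Z^3$, uniformly in $\ell$. Outside these balls,
\[
\|u_\ell\|_{L^7}\le\eta^{1/7}\|u'\|_6^{6/7}+C\|u''\|_2^{2/7}.
\]
Thus for each $\delta>0$, the $L^7$ norm of $u_\ell$ is at most $\delta$ outside a union of $N(\delta)$ such balls.

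Taking $\delta=1,\frac12,\frac13,\dots$ produces countably many sequences of centers. After a diagonal extraction, the distance between any two of them either stays bounded or tends to infinity. We keep one sequence $x_\ell^j$ from each group at bounded distance. By local compactness, we may assume that $U_\ell(\cdot+x_\ell^j)$ converges a.e.\ to some $U^j\in\cX$. Fatou's lemma gives $\sum_j\|u^j\|_7^7<\infty$.

Given $\delta$, the $N(\delta)$ balls lie in $\bigcup_{j\le J}B(x_\ell^j,R)$ for all large $J$ and $R$. On this union, the difference in \eqref{eq:profiles} tends to zero in $L^7$. On its complement, the norm is at most $\delta+\sum_{j\le J}\|u^j\|_{L^7(|x|>R)}$. Letting $R\to\infty$ proves \eqref{eq:profiles}. The trivial profiles can then be discarded.
\end{proof}

\subsection{Decomposition of the operators}
For bounded operators, we write $A_\ell\sim(A;A^j)$ if $A$ commutes with translations, the $K^j=A^j-A$ are compact with $\|K^j\|\to0$, and
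\[
\lim_{J\to\infty}\limsup_{\ell\to\infty}\Big\|A_\ell-A-\sum_{j\le J}K^j_\ell\Big\|=0,
\]
where $K^j_\ell$ is the translate of $K^j$ by $x_\ell^j$. Translations tend weakly to zero at infinity, so $\|K_\ell^iK_\ell^j\|\to0$ for $i\ne j$. Approximating each $K^j$ by an operator of finite rank, we also get $\|\sum_{j\le J}K_\ell^j\|\to\max_{j\le J}\|K^j\|$. The relation $\sim$ is therefore preserved by sums, products, adjoints, and limits that are uniform in $\ell$ and $j$.

Suppose that $A=0$ and that the operators are compact and nonnegative. The translated eigenvectors of finitely many $K^j$ have a Gram matrix tending to the identity. Hence the $n$th eigenvalue of $A_\ell$ converges to the $n$th eigenvalue of $\bigoplus_jK^j$.

\begin{lemma}[Splitting of the sea energy]\label{lem:lsc}
For every $\Lambda>1$, we have $\sum_jE_\Lambda(U^j)\le\liminf E_\Lambda(U_\ell)$.
\end{lemma}

\begin{proof}
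By \eqref{eq:T7} and \eqref{eq:profiles}, $T_y(u_\ell)\sim(0;T_y(u^j))$. So $t_n(y;U_\ell)$ converges to $t_n^\infty(y)$, the $n$th largest of the numbers $t_i(y;U^j)$. By dominated convergence, each term of the two series \eqref{eq:branches} for $U_\ell$ converges to the corresponding term for $t_n^\infty$. These terms are nonnegative by Lemma~\ref{lem:mono}, so Fatou's lemma applies to both series.

To identify the limiting series, let $n(y,z)=\#\{n:t_n^\infty(y)>z\}$. For $y<y'$,
\[
\sum_n\big(t_n^\infty(y)-t_n^\infty(y')\big)=\int_0^\infty\big(n(y,z)-n(y',z)\big)\,dz .
\]
Counting functions are additive over $j$, so the limiting quadratic series equals $\sum_jQ_\Lambda(u^j)$. This sum is finite by Fatou's lemma, whence $\sum_j\|u^j\|_X^2<\infty$. The terms involving $\rho$ are then absolutely summable by \eqref{eq:major}, and they are unchanged by reordering. The other limiting series thus equals $\sum_jE_\Lambda(U^j)$.
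\end{proof}

\begin{lemma}[Splitting of the baryon number]\label{lem:add}
If $\nu\in(-1,1)$ is not an eigenvalue of any $H(U^j)$, then $N_\nu(U_\ell)=\sum_jN_\nu(U^j)$ for large $\ell$.
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$, set $H_\ell(\lambda)=H(1)+\lambda W(u_\ell)$ and $H^j(\lambda)=H(1)+\lambda W(u^j)$. By Lemma~\ref{lem:index}$(iii)$, only finitely many $j$ contribute eigenvalues or a nonzero index on a given compact part of $(-1,1)$. Let $\Sigma(\lambda)$ be the set of all eigenvalues of the $H^j(\lambda)$ in $(-1,1)$.

With $R_0=(H(1)-3i)^{-1}$, we have $W(u_\ell)R_0\sim(0;W(u^j)R_0)$, and these operators have norm at most $2/3$. A Neumann series and the Stone-Weierstrass theorem give
\[
\varphi(H_\ell(\lambda))\sim\big(\varphi(H(1));\varphi(H^j(\lambda))\big)\qquad\text{for all }\varphi\in C_0(\R).
\]
Take a compact interval in $(-1,1)$ with endpoints outside $\Sigma(\lambda)$. Choose $\varphi\ge0$ supported in $(-1,1)$, greater than $1$ inside the interval and smaller than $1$ outside. We find that, for large $\ell$, $H_\ell(\lambda)$ has as many eigenvalues in the interval as $\bigoplus_jH^j(\lambda)$.

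Call $\lambda$ \emph{good} if
\[
d_\ell(\lambda,\nu):=N_\nu(H_\ell(\lambda))-\sum_jN_\nu(H^j(\lambda))
\]
vanishes for large $\ell$. By Lemma~\ref{lem:index}$(i)$ and the previous paragraph, this does not depend on the choice of $\nu\notin\Sigma(\lambda)$. Given $\lambda$, choose $[\nu-\eta,\nu+\eta]\subset(-1,1)\setminus\Sigma(\lambda)$. For large $\ell$, $H_\ell(\lambda)$ has no spectrum there. All our potentials have norm at most $2$, so Lemma~\ref{lem:index}$(ii)$ gives $d_\ell(\lambda',\nu)=d_\ell(\lambda,\nu)$ for $|\lambda'-\lambda|<\eta/2$. Goodness is therefore locally constant. Since $0$ is good, so is $1$.
\end{proof}

\subsection{End of the proof}
By \eqref{eq:Vlow} the $B_\ell$ are bounded, and we may assume that $B_\ell=B_\infty\ne0$. Put $N_\nu^\infty=\sum_jN_\nu(U^j)$, and let $v$ be the expression \eqref{eq:V} formed with $B_\infty$ and $N^\infty$. By Lemma~\ref{lem:add} and Fatou's lemma, $v\le\liminf V_{B_\ell}(U_\ell)<1$.

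The function $N^\infty$ is integer-valued, nondecreasing and left-continuous. Since $v<1$, it cannot stay below $B_\infty$ on all of $(-1,1)$, and it cannot stay above. Hence $N^\infty_\mu\le B_\infty\le N^\infty_{\mu^+}$ for some $\mu\in(-1,1)$. Choose integers $B^j$ with $N_\mu(U^j)\le B^j\le N_{\mu^+}(U^j)$ and $\sum_jB^j=B_\infty$. Then
\[
v=\int_0^\mu(B_\infty-N^\infty_\nu)\,d\nu=\sum_j\int_0^\mu\big(B^j-N_\nu(U^j)\big)\,d\nu=\sum_jV_{B^j}(U^j).
\]
At least one $B^j$ is nonzero, and we take $(U,B)=(U^j,B^j)$ for this $j$. All valence and sea energies are nonnegative, so the two required inequalities follow from the last display and Lemma~\ref{lem:lsc}.

In the hedgehog case $|u_\ell|$ is radial. If $x_\ell^j$ were unbounded, rotations would produce arbitrarily many disjoint copies of the profile, contradicting the bound in $L^7$. There is thus exactly one profile, and after extraction we can take $x_\ell^1=0$. Hence $U\in\cX_h$ and $B=1$.

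Suppose moreover that $E_\Lambda(U_\ell)\to E_\Lambda(U)$. The nonnegative terms of the first series in \eqref{eq:branches} converge, and so does their sum. They therefore converge as a summable sequence. By \eqref{eq:one} they dominate the terms of the second series, so $Q_\Lambda(u_\ell)\to Q_\Lambda(u)$. Now $Q_\Lambda^{1/2}$ is an equivalent Hilbert norm on $X$, and $u_\ell\rightharpoonup u$. The convergence is thus strong.\qed

\section{Proof of Proposition~\ref{prop:dense}}

Let $U\in\cX_h$, and let $v$ be its convolution with a smooth radial mollifier at scale $\delta$. Then $v-1\to u$ in $X$ as $\delta\to0$, and $\|\nabla v\|_2\le C_U/\delta$. The ratio $|\log\delta|\min(1,\delta^2|k|^2)/\log(1+|k|^2)$ is bounded and tends to zero pointwise. Hence
\[
\|U-v\|_2^2=o(1/|\log\delta|).
\]
By symmetry, $v={\rm Re}\,z(r)+i\,{\rm Im}\,z(r)\,\tau\cdot x/r$ with $r=|x|$, where $|z|\le1$, $|z'|\le C/\delta$ and $z(\infty)=1$.

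Define $\tilde z=z/|z|$ where $|z|\ge1/2$. On each component of $\{|z|<1/2\}$, join the endpoint values by a shortest arc of the unit circle, at constant speed. On a component containing $0$, take $\tilde z$ constant. Then $|\tilde z'|\le C/\delta$, and $\tilde z=e^{iP}$ for a Lipschitz $P$ with $P(\infty)=0$. Let $\tilde U$ be the corresponding hedgehog and $w=\tilde U-v$.

We have $|w|\le C|U-v|$ pointwise. Where $|z|\ge1/2$, $|\nabla w|\le C|\nabla v|$. The remaining set has volume at most $C\|U-v\|_2^2$, and there $|\nabla w|\le C(\delta^{-1}+r^{-1})$. Thus $\|w\|_2^2=o(1/|\log\delta|)$ and $\|\nabla w\|_2\le C_U/\delta$. Jensen's inequality gives
\[
\|w\|_X^2\le\|w\|_2^2\,\log\Big(1+\frac{\|\nabla w\|_2^2}{\|w\|_2^2}\Big)\longrightarrow0 .
\]

It remains to adjust $P$ at both ends, for fixed $\delta$. We have
\[
\|\nabla\tilde U\|_2^2=8\pi\int_0^\infty\big(r^2P'^2+2\sin^2P\big)\,dr<\infty,
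\]
so $P\in L^2(0,\infty)$. Multiply $P$ by a smooth cut-off at scale $R$, and replace it on $[0,\epsilon]$ by the affine function joining $d\pi$ to $P(\epsilon)$. The gradient of the resulting change in $\tilde U$ tends to zero in $L^2$ as $R\to\infty$ and $\epsilon\to0$. Since $\|\cdot\|_X\le\|\nabla\cdot\|_2$, the proof is complete.\qed

\begin{thebibliography}{99}
\bibitem{ARW} R. Alkofer, H. Reinhardt and H. Weigel, \emph{Baryons as chiral solitons in the Nambu--Jona-Lasinio model}, Phys. Rep. 265 (1996), 139.
\bibitem{Arai} A. Arai, \emph{Mathematical analysis of a generalized chiral quark soliton model}, arXiv:math-ph/0602012.
\bibitem{AHS} A. Arai, K. Hayashi and I. Sasaki, \emph{Spectral properties of a Dirac operator in the chiral quark soliton model}, J. Math. Phys. 46 (2005), 052306.
\bibitem{ASS} J. Avron, R. Seiler and B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. 120 (1994), 220.
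\bibitem{Chr} C. V. Christov et al., \emph{Baryons as non-topological chiral solitons}, Prog. Part. Nucl. Phys. 37 (1996), 91.
\bibitem{DPP} D. Diakonov, V. Petrov and P. Pobylitsa, \emph{A chiral theory of nucleons}, Nucl. Phys. B 306 (1988), 809.
\bibitem{DPPPW} D. Diakonov, V. Petrov, P. Pobylitsa, M. Polyakov and C. Weiss, \emph{Nucleon parton distributions at low normalization point in the large $N_c$ limit}, Nucl. Phys. B 480 (1996), 341.
\bibitem{Dor} F. D\"oring, A. Blotz, C. Sch\"uren, T. Meissner, E. Ruiz Arriola and K. Goeke, \emph{The connection between soliton and vacuum regularization in the Nambu--Jona-Lasinio model}, Nucl. Phys. A 536 (1992), 548.
\bibitem{Est} M. J. Esteban, \emph{A direct variational approach to Skyrme's model for meson fields}, Comm. Math. Phys. 105 (1986), 571.
\bibitem{ERN} M. J. Esteban and S. Rota Nodari, \emph{Ground states for a stationary mean-field model for a nucleon}, arXiv:1208.2450.
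\bibitem{GHLS} P. Gravejat, C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Construction of the Pauli-Villars-regulated Dirac vacuum in electromagnetic fields}, Arch. Ration. Mech. Anal. 208 (2013), 603.
\bibitem{HLS} C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Existence of atoms and molecules in the mean-field approximation of no-photon quantum electrodynamics}, Arch. Ration. Mech. Anal. 192 (2009), 453.
\bibitem{KR84} S. Kahana and G. Ripka, \emph{Baryon density of quarks coupled to a chiral field}, Nucl. Phys. A 429 (1984), 462.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KWW} T. Kubota, M. Wakamatsu and T. Watabe, \emph{On the chiral quark soliton model with Pauli-Villars regularization}, arXiv:hep-ph/9902329.
\bibitem{LeT} L. Le Treust, \emph{A variational study of some hadron bag models}, arXiv:1207.1017.
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109.
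\bibitem{PV} W. Pauli and F. Villars, \emph{On the invariant regularization in relativistic quantum theory}, Rev. Mod. Phys. 21 (1949), 434.
\bibitem{Phi} J. Phillips, \emph{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. 39 (1996), 460.
\bibitem{RK87} G. Ripka and S. Kahana, Phys. Rev. D 36 (1987), 1233.
\bibitem{SMGG} P. Sieber, T. Meissner, F. Gr\"ummer and K. Goeke, Nucl. Phys. A 547 (1992), 459.
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{Soni} V. Soni, Phys. Lett. B 183 (1987), 91.
\bibitem{WG} C. Weiss and K. Goeke, \emph{Self-consistent calculation of parton distributions at low normalization point in the chiral quark-soliton model}, arXiv:hep-ph/9712447.
\end{thebibliography}

\end{document}
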